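\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremu}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cur}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\FI}{F\text{-}\mathrm{Isoc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dv}{div}

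\title{Local period maps and Kim's conjecture over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop the Chabauty--Kim method for a smooth projective curve $X$ of genus at least two over a global function field $K$, using torsors under the relative rigid fundamental group. We prove the analogue of Kim's conjecture: if $X$ is not isotrivial, then at every place $v$ the Chabauty--Kim locus in depth three is exactly $X(K)$. No hypothesis is made on the Mordell--Weil rank, the characteristic or the reduction. We show that depth two does not suffice, and we determine the locus in depth one and all the loci of isotrivial curves.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective curve of genus $g\geq 2$ over $\Q$ with a rational point $b$, and let $p$ be a prime of good reduction. Chabauty's method looks for $X(\Q)$ inside $X(\Q_p)$ by asking which local points have an Abel--Jacobi class of global origin. The answer is a finite set when the Mordell--Weil rank is less than $g$. In \cite{Kim05,Kim09}, Kim replaces the Abel--Jacobi class of $x$ by the torsor of unipotent paths from $b$ to $x$, truncated in depth $n$. This produces a chain
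\begin{equation}
X(\Q_p)\supset X(\Q_p)_1\supset X(\Q_p)_2\supset\dots\supset X(\Q).
\end{equation}
The first question is whether these loci are eventually finite; see \cite{Zeh26} for recent work. The second is whether they are eventually equal to $X(\Q)$, which is Kim's conjecture \cite[Conjecture 3.1]{BDCKW18}. This conjecture and its variants for integral points have been verified for particular curves and primes, for example in \cite{Bia20,KLL26}, and are open in general.

Now let $K$ be a global function field with constant field $k=\F_q$ of characteristic $p$. Let $X/K$ be a smooth, projective, geometrically connected curve of genus $g\geq2$, with Jacobian $J$ and a point $b\in X(K)$. In \cite{Laz15}, Lazda proposed to carry out Kim's method for $X$ with $F$-isocrystals in place of Galois representations. For a smooth projective model $\cur{X}\to S$ over an open curve, he constructed the relative fundamental group $U=\pi_1^\rig(\cur{X}/S,b)$, and period maps $X(K)\to H^1_{F,\rig}(S,U_n)$ to sets of torsors under its $n$-step unipotent quotients. He left open the construction of local period maps, and with it the question of what the method says about rational points.

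Our aim is to answer this question. Pulling back the universal path torsor gives, for each place $v$, a commutative square
\begin{equation}
\xymatrix{X(K)\ar[r]\ar[d]_{j_n}&X(K_v)\ar[d]^{j_n}\\ H^1_F(K,U_n)\ar[r]&H^1_F(K_v,U_n)}
\end{equation}
in which $H^1_F(L,U_n)$ classifies torsors in the category of $F$-isocrystals on $\Spec L$. Let $X(K_v)_n$ be the set of $x\in X(K_v)$ for which $j_n(x)$ lies in the image of the lower arrow. Our main result is the following.

\begin{theoremu}
Suppose that $X$ is not isotrivial, and let $v$ be any place of $K$.
\begin{enumerate}
\item The set $X(K_v)_1$ is finite. It consists of the points $x\in X(K_v)$ such that a non-zero multiple of $x-b$ lies in $J(K)$.
\item For every $n\geq3$ we have $X(K_v)_n=X(K)$.
\end{enumerate}
\end{theoremu}

Thus Kim's conjecture holds over function fields, in a depth which is independent of the curve. We impose no Selmer conditions on the global torsors, so part (2) also holds if $H^1_F(K,U_n)$ is replaced by any Selmer set containing the classes of rational points, such as $H^1_{F,\rig}(S,U_n)$. The number three is optimal: for every odd $q$ and every $g\geq 2$ we give a non-isotrivial curve with $X(K_v)_2\neq X(K)$. For isotrivial curves the conjecture can fail, but only because of constant points (Theorem \ref{isotrivial}). Part (1) contains Samuel's theorem \cite{Sam66} that $X(K)$ is finite. Part (2) may be compared with the theorem of Creutz and Voloch \cite{CV23} that $X(K)$ is the Brauer--Manin set of $X$. That obstruction is abelian and uses all places at once, whereas ours is non-abelian and uses a single place.

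The proof does not count dimensions. If the path torsor of $x\in X(K_v)$ descends to $K$, then the two pull-backs of $x$ to $K_v\otimes_KK_v$ have isomorphic path torsors. If we can deduce that these two points are equal, then $x$ is rational. So the problem becomes one about injectivity of period maps over large separable extensions of $K$. In Section \ref{periods} we construct the period maps over such fields.

In Section \ref{abelian} we treat depth one. We show that $x$ is algebraic, using a variant of the jet space argument of Voloch and Buium--Voloch \cite{Vol91,BV96}, and that its conjugates differ by torsion points, using a theorem of R\"ossler \cite{Ros13}. The link between $p$-divisibility of points and extensions of $F$-isocrystals is also used by Ambrosi in \cite{Amb23}.

Torsion is invisible in depth one, and the purpose of Section \ref{reduction} is to detect it in depth three. We show that two algebraic points with isomorphic path torsors, over a separable extension as above, meet the same component of every fibre of a semistable model. The $\ell$-adic counterpart of this statement over $p$-adic fields is due to Betts and Dogra \cite{BD19}. We give a short proof of its topological core, following their idea of using harmonic analysis on the dual graph. We pass from characteristic $p$ to topology by lifting, as Oda \cite{Oda95}, Andreatta--Iovita--Kim \cite{AIK15} and Lazda \cite{Laz17} do in their criteria for good reduction. The additional difficulty here is that our path is defined over an infinite extension with arbitrary wild ramification. We show that the slopes of Frobenius force it to descend. In Section \ref{rational} we finish the proof with the negativity of self-intersections of sections, and then discuss depth two and isotrivial curves.

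We do not treat integral points on affine curves, and we do not know whether depth two suffices for non-hyperelliptic curves.

\section{Crystalline path torsors and local period maps}\label{periods}

We keep the notation $k,K,X,J,b$ of the introduction, and write $K^s$ for a separable closure of $K$. Unless otherwise stated, Frobenius means the $q$-power Frobenius. An $F$-isocrystal on a $k$-scheme $Y$ is a finitely presented crystal on $Y/W(k)$, taken up to isogeny, with a Frobenius structure $\phi$. These form a category $\FI(Y)$ and can be pulled back along any morphism. An overconvergent $F$-isocrystal on a smooth variety gives rise to one \cite[Th\'eor\`eme 2.4.2]{Ber96}.

\subsection{Isocrystals over admissible fields}

\begin{definition}
A field extension $L/K$ is \emph{admissible} if $L=L^p\otimes_{K^p}K$. Equivalently, a $p$-basis $t$ of $K$ is also a $p$-basis of $L$.
\end{definition}

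Admissible extensions are separable over $K$, and over each other when one contains the other. The completions $K_v$ are admissible, as are the completions $\overline{k}((t))$ of their maximal unramified extensions. A separable algebraic extension of an admissible field is admissible.

\begin{lemma}\label{embed}
Let $L_0$ be admissible and $x\in X(L_0)$.
\begin{enumerate}
\item Any two admissible extensions embed in a third.
\item If $x$ is not algebraic over $K$, there are a separably closed admissible field $L$ and $K$-embeddings $\iota_1,\iota_2,\ldots:L_0\to L$ such that the points $\iota_ix$ are pairwise distinct.
\item If $x$ is algebraic, then $K(x)/K$ is separable. For any two conjugates $x_1,x_2\in X(K^s)$ of $x$, there are a separably closed admissible field $L\supset K^s$ and $K$-embeddings $\iota_1,\iota_2:L_0\to L$ with $\iota_ix=x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
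A tensor product $R$ over $K$ of admissible fields is reduced and satisfies $R=R^p\otimes_{K^p}K$. Its localisation at a minimal prime is therefore an admissible field. This proves (1). For (2), take the separable closure of such a field for the tensor product of countably many copies of $L_0$. Each of the maps $K(x)\otimes_KK(x)\to R$ is flat, so a minimal prime of $R$ lies over the generic point of $X\times_KX$. For (3), take a minimal prime of $L_0\otimes_KL_0$ above the point of $\Spec K(x)\otimes_KK(x)$ defined by $(x_1,x_2)$.
\end{proof}

Given an admissible field $L$ and a $p$-basis $t$, let $\cur{O}_L$ be the associated Cohen ring and $\cur{E}_L$ its fraction field. The ring $\cur{O}_L$ is functorial in $(L,t)$. It carries the derivation $d/dt$ and a Frobenius lift $\sigma$ with $\sigma(t)=t^q$, and it embeds $\sigma$-equivariantly in $W(\overline{L})$, with $t$ mapping to its Teichm\"uller lift. Objects of $\FI(L)$ are $(\phi,\nabla)$-modules over $\cur{E}_L$; see \cite[\S1]{BM90}. We call a vector of such a module \emph{invariant} if it is horizontal and fixed by $\phi$. We use the same word for points of affine schemes over $\FI(L)$. A torsor is trivial if and only if it has an invariant point.

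Let $\widetilde{X}$ be a smooth projective lift of $X_L$ to $\cur{O}_L$. By formal GAGA, an isocrystal on $X_L$ is realised, fully faithfully, as a vector bundle on $\widetilde{X}_{\cur{E}_L}$ with an integrable connection that includes the direction of $t$. Forgetting this direction gives the \emph{relative} connection.

\subsection{The universal path torsor}

Choose a smooth projective model $f:\cur{X}\to S$ of $X$ over a smooth affine curve with function field $K$. An object on $\cur{X}$, or on one of its fibres, has \emph{level} $\leq n$ if it has a filtration with at most $n+1$ graded pieces, each pulled back from the base. Let $\cur{N}$ be the category of overconvergent $F$-isocrystals on $\cur{X}$ of finite level. We use the following results of \cite[\S\S2.1, 3.1]{Laz15}.

\begin{itemize}
\item There is an affine group scheme $U$ over $\FI^\dagger(S)$ such that $b^*$ identifies $\cur{N}$ with the category of representations of $U$. Its fibre at a closed point $s$ is $\pi_1^\rig(\cur{X}_s,b_s)$.
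\item There are objects $\cur{O}=\cur{A}_0\leftarrow\cur{A}_1\leftarrow\cdots$ of $\cur{N}$ (there called $W_1,W_2,\ldots$) and compatible morphisms $\one:\cur{O}_S\to b^*\cur{A}_n$ lifting the identity. The object $\cur{A}_n$ has level $\leq n$. On each closed fibre, $(\cur{A}_n,\one)$ is universal among isocrystals of level $\leq n$ with a vector at $b$.
\end{itemize}

We always give $U$ the Frobenius structure which it has by construction. Let $U_n$ be its maximal $n$-step unipotent quotient. Thus $U_1$ is the vector group $V=H^1_{\mathrm{cris}}(X)^\vee$, whose slopes lie in $[-1,0]$.

Letting $U$ act on itself by left translation gives an affine scheme $\cur{P}$ over $\cur{N}$, which is a right torsor under $f^*U$. For a section $x$, the pull-back $x^*\cur{P}$ is Lazda's torsor of paths from $b$ to $x$. Applying paths to $\one$ gives a morphism $\varinjlim\cur{A}_n^\vee\to\cur{O}_{\cur{P}}$. It is an isomorphism, because it is one on a closed fibre.

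\begin{definition}
For $L$ admissible and $x\in X(L)$, let $P_n(x)$ be the push-out of $x^*\cur{P}$ to $U_n$, a torsor over $\FI(L)$. For $x,y\in X(L)$, let $P_n(x,y)$ be the scheme of $U_n$-isomorphisms $P_n(x)\to P_n(y)$.
\end{definition}

\begin{lemma}\label{universal}
Let $L$ be admissible, and let $(\widetilde{X},\widetilde{b})$ be any lift of $(X_L,b)$. With its relative connection, $(\cur{A}_n,\one)$ is the universal pointed unipotent connection of level $\leq n$ on $\widetilde{X}_{\cur{E}_L}$.
\end{lemma}

\begin{proof}
The universal object maps to $(\cur{A}_n,\one)$. The two have the same rank, since the rank of the universal object on a curve depends only on $g$ and $n$. So it suffices to prove that the map is surjective. If it is not, there is a non-zero horizontal map $\cur{A}_n\to\cur{O}$ killing $\one$. Together with the projection to $\cur{A}_0$, this gives $\dim H^0_{\mathrm{dR}}(\widetilde{X}_{\cur{E}_L},\cur{A}_n^\vee)\geq2$.

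This is a crystalline cohomology group, so we may compute it on any lift. Lift $\cur{X}\to S$ to a projective curve over a smooth formal scheme $\Spf A$, and lift $\Spec L\to S$ to a map $A\to\cur{O}_L$, which is necessarily injective. Then $\cur{A}_n$ gives a connection on a smooth projective curve over $A[1/p]$. Above an unramified closed point of $\Spec A[1/p]$, the space $H^0_{\mathrm{dR}}(\cur{A}_n^\vee)$ is one dimensional, by universality on closed fibres. By semicontinuity it has dimension at most one above the generic point, which is a contradiction.
\end{proof}

In particular the graded pieces of $\cur{A}_n$ on $X_L$ are the pull-backs of $I^i/I^{i+1}$, where $I$ is the augmentation ideal of the completed group algebra of $U$. These are quotients of $V^{\otimes i}$, so their slopes are $\leq0$.

\begin{proposition}\label{action}
Let $x,y\in X(L)$, and choose lifts $\widetilde{x},\widetilde{y}$ to $\widetilde{X}$.
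\begin{enumerate}
\item As a scheme over $\cur{E}_L$, $P_n(x,y)$ is the depth $n$ de Rham path torsor of $\widetilde{X}_{\cur{E}_L}$ from $\widetilde{x}$ to $\widetilde{y}$.
\item Let $E$ be an $F$-isocrystal on $X_L$ of level $\leq n$. Then the action $P_n(x,y)\times x^*E\to y^*E$ is compatible with $\nabla$ and $\phi$. The same is true with $\phi$ replaced throughout by one of its powers.
\end{enumerate}
\end{proposition}

\begin{proof}
By composing paths, we may take the first point to be $b$. A de Rham path acts on the objects of $\cur{N}$, trivially on those pulled back from $S$. This gives a morphism from the de Rham torsor to $y^*\cur{P}$. By Lemma \ref{universal} both have coordinate ring $\varinjlim y^*\cur{A}_n^\vee$, which proves (1).

For (2), there is a unique morphism of relative connections
\begin{equation}\label{alpha}
\alpha:\cur{A}_n\otimes f^*b^*E\to E
\end{equation}
which sends $\one\otimes a$ to $a$ for all $a\in b^*E$. By integrability, the commutator of $\alpha$ with the full connections is $dt$ times a morphism of relative connections. It kills $\one\otimes b^*E$, since $\one$ is horizontal, and so it is zero. Thus $\alpha$ is a morphism of isocrystals. It commutes with $\phi$ by uniqueness, since $\one$ is fixed by $\phi$. The action in question is the composite of $P_n(b,y)\to y^*\cur{A}_n$ with $y^*\alpha$.
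\end{proof}

\subsection{Period maps}

For $L$ admissible, let $H^1_F(L,U_n)$ be the set of isomorphism classes of $U_n$-torsors over $\FI(L)$.

\begin{definition}
The period map $j_n:X(L)\to H^1_F(L,U_n)$ sends $x$ to the class of $P_n(x)$. The \emph{Chabauty--Kim locus} $X(L)_n$ is the set of $x\in X(L)$ such that $j_n(x)$ comes from $H^1_F(K,U_n)$.
\end{definition}

The period maps commute with embeddings of admissible fields, and for $L=K$ they are the restrictions of Lazda's maps to the generic point. The loci decrease with $n$ and contain $X(K)$. All our upper bounds for them come from the following observation.

\begin{lemma}\label{descent}
Let $x\in X(L_0)_n$, and let $\iota_1,\iota_2:L_0\to L$ be $K$-embeddings of admissible fields. Then $P_n(\iota_1x,\iota_2x)$ has an invariant point.
\end{lemma}

\begin{proof}
If $P_n(x)\cong Q_{L_0}$ for a torsor $Q$ over $K$, then $P_n(\iota_1x)\cong Q_L\cong P_n(\iota_2x)$.
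\end{proof}

\section{The abelian period map}\label{abelian}

\subsection{Kummer theory}

We have $H^1_F(L,U_1)=\Ext^1_{\FI(L)}(\cur{O},V)$, and $j_1(x)$ is the class of $x^*\cur{A}_1$. We will use the theorem of Berthelot and Messing that the Dieudonn\'e functor on $p$-divisible groups is fully faithful over a normal irreducible scheme which locally has a $p$-basis \cite[Th\'eor\`eme 4.1.1]{BM90}. That theorem concerns the $p$-power Frobenius. However, a horizontal splitting of an extension which commutes with the $q$-power Frobenius can be averaged to one which commutes with the $p$-power Frobenius.

\begin{proposition}\label{kummer}
There is a homomorphism $\kappa:J(L)\to H^1_F(L,U_1)$, natural in the admissible field $L$, such that $j_1(x)=\kappa(x-b)$. If $\kappa(z)=0$, then $p^sz\in\bigcap_mp^mJ(L)$ for some $s$.
\end{proposition}

\begin{proof}
For a point $z$ of $J$ with values in any $K$-scheme, let $G_z$ be the $p$-divisible group of the $1$-motive $[\Z\to J]$, $1\mapsto z$. It is an extension of $\Q_p/\Z_p$ by $J[p^\infty]$ which is additive in $z$. The fibre of $G_z[p^m]$ above $i\in\Z/p^m$ is the scheme of $p^m$th roots of $iz$. The dual $D_z$ of its Dieudonn\'e isocrystal is an extension of $\cur{O}$ by an $F$-isocrystal $V_J$ of rank $2g$.

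Take for $z$ the Abel--Jacobi map $a:X\to J$, $x\mapsto x-b$. The extension $D_a$ on $X$ is split at $b$. By \eqref{alpha}, it is the push-out of $\cur{A}_1$ along a morphism $\lambda:V\to V_J$.

We claim that $\lambda$ is an isomorphism. Its image is the smallest subobject of $V_J$ modulo which $D_a$ splits as an isocrystal, so it is stable under the $p$-power Frobenius. Suppose that it is not all of $V_J$. Then over $\overline{K}$ there is a non-zero quotient $H$ of $J[p^\infty]$ such that the push-out of $G_a$ to $H$ has split isocrystal. By full faithfulness on $X_{\overline{K}}$, this push-out is killed by some $p^s$. Hence $p^s$ kills, for every $m$, the $H[p^m]$-torsor on $X_{\overline{K}}$ induced from the covering $p^m:J\to J$. But under the isomorphism $H^1_{\mathrm{fl}}(X_{\overline{K}},H[p^m])\cong\Hom(H[p^m]^\vee,\mathrm{Pic}\,X_{\overline{K}})$ of \cite[III.4.16]{Mil80}, this torsor corresponds to a closed immersion. It therefore has order $p^m$, a contradiction. So $\lambda$ is surjective, and the claim follows by comparing ranks.

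Put $\kappa(z)=\lambda^{-1}[D_z]$. If $\kappa(z)=0$, then full faithfulness over $L$ gives a homomorphism $\Q_p/\Z_p\to G_z$ lifting multiplication by some $p^s$. This provides a $p^m$th root of $p^sz$ in $J(L)$ for every $m$.
\end{proof}

\begin{corollary}\label{torsion}
Let $x,y\in X(K^s)$. If $P_1(x,y)$ has an invariant point over an admissible field $L\supset K^s$, then $x-y$ is torsion.
\end{corollary}

\begin{proof}
We have $\kappa(x-y)=0$, so some $p^s(x-y)$ is infinitely $p$-divisible in $J(L)$. Its roots are algebraic over $K$, hence lie in $J(K^s)$. By \cite[Theorem 1.3]{Ros13}, every element of $\bigcap_mp^mJ(K^s)$ is torsion.
\end{proof}

\subsection{Algebraicity}

The next result is essentially that of \cite{BV96}. We include a proof because we need it over fields larger than $K^s$, and for curves which may be defined over $K^p$.

\begin{proposition}\label{jets}
Suppose that $X$ is not isotrivial, and let $L$ be separably closed and admissible. There is an $r\geq1$ such that any subset $Y\subset X(L)$ whose differences all lie in $p^rJ(L)$ is finite.
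\end{proposition}

\begin{proof}
The curve $X_{K^s}$ comes from a $K^s$-point of an affine \'etale chart of $\cur{M}_g$ over $\F_p$. Its coordinates do not all lie in $\overline{k}=\bigcap_m(K^s)^{p^m}$. Let $\nu$ be maximal such that they all lie in $L'=L^{p^\nu}$. Then $X_L$ has a model $X'$ over $L'$ whose Kodaira--Spencer class $\mathrm{ks}\in H^1(X',T_{X'})$, for the derivation $d/d(t^{p^\nu})$, is non-zero. Let $J'$ be the Jacobian of $X'$, and put $r=\nu+1$. Multiplication by $p^\nu$ factors through the $\nu$-fold relative Frobenius, so $p^rJ(L)\subset pJ'(L')$.

Suppose that $Y$ is infinite, and let $x\in Y$. There is at most one point $y$ with $h^0(x+y)=2$, so we may choose $y\in Y$, $y\neq x$, with $h^0(x+y)=1$. The difference map $X'\times X'\to J'$ is unramified at $(x,y)$, and $x-y\in J'(L')$. Since $L'$ is separably closed, $x\in X'(L')$. Embedding $X'$ in $J'$ by a point of $Y$, we conclude that $Y\subset X'(L')\cap pJ'(L')$.

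Let $X^1\subset J^1$ be the first jet spaces of $X'\subset J'$ for our derivation. Thus $X^1\to X'$ is the $T_{X'}$-torsor with class $\mathrm{ks}$, the group $J^1$ is an extension of $J'$ by a vector group, and taking jets is a homomorphism $J'(L')\to J^1(L')$. Multiplication by $p$ on $J^1$ factors through $J'$, so its image is proper. This image contains the jets of the points of $Y$. Hence $X^1$ contains a complete curve, which must dominate $X'$.

We now work over $\overline{L}$. The torsor $X^1$ has a section over a finite cover of $X'$, which we may take to be a Galois cover of a purely inseparable one. The pull-back of $T_{X'}$ has negative degree, so the section is unique and descends to the purely inseparable cover. Thus $\mathrm{ks}$ is killed by a power of Frobenius. On the other hand, for a line bundle $\cur{L}$ the kernel of Frobenius $H^1(X',\cur{L}^{-1})\to H^1(X',\cur{L}^{-p})$ is a subquotient of $H^0(X',\Omega^1\otimes\cur{L}^{-p})$. This vanishes if $\deg\cur{L}\geq2g-2$. Hence $\mathrm{ks}=0$, a contradiction.
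\end{proof}

\begin{theorem}\label{depthone}
Suppose that $X$ is not isotrivial, and let $L_0$ be admissible. Then $X(L_0)_1$ is finite, and consists of the points $x\in X(L_0)$ such that a non-zero multiple of $x-b$ lies in $J(K)$.
\end{theorem}

\begin{proof}
Let $x\in X(L_0)_1$, and suppose first that $x$ is not algebraic. Choose $L$ and distinct points $x_i=\iota_ix$ as in Lemma \ref{embed}(2), and $r$ as in Proposition \ref{jets}. By Lemma \ref{descent} and Proposition \ref{kummer}, for each $i$ there are $s$ and $z\in J(L)$ with $p^s(x_i-x_1)=p^{s+r}z$. So
\begin{equation}
x_i-x_1\in p^rJ(L)+J(L)[p^\infty].
\end{equation}
The group $J(L)[p^\infty]$ embeds in $(\Q_p/\Z_p)^g$, so it has finite image in $J(L)/p^rJ(L)$. Hence infinitely many $x_i$ are congruent modulo $p^rJ(L)$, contradicting Proposition \ref{jets}.

Thus $x$ is algebraic. By Lemmas \ref{embed}(3) and \ref{descent} and Corollary \ref{torsion}, its conjugates differ by torsion points. Taking the trace shows that a non-zero multiple of $x-b$ lies in $J(K)$. Conversely, if $N(x-b)=z\in J(K)$ with $N\neq0$, then $j_1(x)=N^{-1}\kappa(z)$ is global.

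Finally, let $L$ be a separable closure of $L_0$, and let $\Lambda\subset J(L)$ be the division hull of $J(K)$. It has finite rank by the Lang--N\'eron theorem, and finite $p$-torsion, so $\Lambda/p^r\Lambda$ is finite for every $r$. Finiteness now follows from Proposition \ref{jets}.
\end{proof}

\section{Invariant paths and semistable reduction}\label{reduction}

\subsection{Paths fixed by Dehn twists}

Let $\Sigma$ be a closed oriented surface of genus $g\geq2$, cut along disjoint annuli into pieces $\Sigma_z$, none of which is a disc. Let $\Gamma$ be the dual graph, with all edges of length one, and let $\Sigma\to\Gamma$ be the map collapsing pieces to vertices and annuli to edges. Let $T$ be the product of the right-handed Dehn twists in the annuli. For points $x,y$ lying in the pieces, put
\begin{equation}
\Pi=\C[\pi_1(\Sigma;x,y)]/I^4,
\end{equation}
where $I$ is the augmentation ideal. Call $\gamma\in\Pi$ \emph{group-like} if it has augmentation $1$ and coproduct $\gamma\otimes\gamma$ modulo terms of total degree $\geq4$. The following is a topological form of the theorem of Betts and Dogra \cite{BD19}.

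\begin{proposition}\label{twist}
If $T$ fixes a group-like element $\gamma\in\Pi$, then $x$ and $y$ lie in the same piece.
\end{proposition}

We also write $x,y$ for the corresponding vertices, and let $Z$ be the set of vertices of positive genus. Every vertex of valence one lies in $Z$, and if $\Gamma$ is a circle then $Z\neq\emptyset$.

Functions on $\Gamma$ will be real, continuous, and polynomial on edges. A form is given on each edge by $a(s)\,ds$ with $a$ a polynomial. The product of two forms is a measure $\alpha\cdot\beta$, and its total mass is written $\langle\alpha,\beta\rangle$. The measure $\dv\alpha$ has density $a'(s)$ on edges, and its atom at a vertex is the sum of the outgoing values of $\alpha$. Thus
\begin{equation}
\int h\,\dv\alpha=-\langle dh,\alpha\rangle.
\end{equation}
Let $\cur{H}$ be the space of forms with $\dv\alpha=0$. It is spanned by the unit flows $\eta_C$ around embedded circles $C$, and a form is exact if and only if it is orthogonal to $\cur{H}$.

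Let $\mathfrak{M}$ be the space of measures spanned by the $\omega\cdot\omega'$ with $\omega,\omega'\in\cur{H}$ and the Dirac masses $\delta_z$ with $z\in Z$. Any element of $\mathfrak{M}$ of total mass zero has the form $\dv dh$. Iterated integrals of length at most three of forms on $\Gamma$ define linear functionals on $\Pi$. In writing them, we put the form which is integrated first on the left.

\begin{lemma}\label{relations}
Let $\gamma\in\Pi$ be fixed by $T$. Suppose that $\omega_i,\omega_i',\eta\in\cur{H}$, and that $h$ satisfies
\begin{equation}
\dv dh=\sum_{i=1}^r\omega_i\cdot\omega_i'+\sum_{z\in Z}c_z\delta_z.
\end{equation}
Then
\begin{equation}\label{three}
\int_\gamma\omega_i=0,\qquad\int_\gamma dh+\sum_i\int_\gamma\omega_i\,\omega_i'=0,\qquad\int_\gamma(h\eta)+\int_\gamma dh\;\eta+\sum_i\int_\gamma\omega_i\,\omega_i'\,\eta=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the local system on $\Gamma$ whose sections are the tuples $(a_1,\dots,a_r,a',a'')$ of functions with
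\begin{equation}
da_i=0,\qquad da'=\sum_ia_i\omega_i',\qquad da''=a'\eta.
\end{equation}
Put $R=(\omega_1,\dots,\omega_r,dh,h\eta)$. On an oriented edge $e$ we have $R=R_e\,ds$, where $R_e$ is a section of $A$ which changes sign when $e$ is reversed. The sum of the $R_e(z)$ over the edges leaving $z$ is $\theta_z=(0,\dots,0,c_z,0)$, where $c_z=0$ for $z\notin Z$.

We define a local system $E$ on $\Sigma$. The group $\pi_1(\Sigma_z)$ is generated by handle loops $\alpha_j,\beta_j$ and boundary loops $\ell_e$, one for each edge leaving $z$, subject to $\prod[\alpha_j,\beta_j]=\prod\ell_e$. Let it act on $A_z\oplus\R\xi_1\oplus\R\xi_0$ by
\begin{equation}
\ell_e:\xi_0\mapsto\xi_0+R_e(z),\qquad\alpha_1:\xi_0\mapsto\xi_0+\xi_1,\qquad\beta_1:\xi_1\mapsto\xi_1\pm\theta_z.
\end{equation}
Here each generator fixes the summands not mentioned, the remaining generators act trivially, and $\alpha_1,\beta_1$ occur only for $z\in Z$. For the right choice of sign, both sides of the relation act by $\xi_0\mapsto\xi_0+\theta_z$. Glue across the annuli by parallel transport on $A$ and by the identity on $\xi_0,\xi_1$. The monodromy of $E$ is trivial on the graded pieces of the filtration
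\begin{equation}
E\supset A\oplus\R\xi_1\supset\{a_i=0\text{ for all }i\}\supset\{a'=a_i=0\text{ for all }i\}\supset0,
\end{equation}
whose last two non-zero terms are subsystems of $A$. So parallel transport in $E$ factors through $\Pi$.

Let $\rho$ be a path from $x$ to $y$. Then $T\rho$ is obtained by inserting $\ell_e^{\pm1}$ each time $\rho$ crosses an oriented edge $e$, always with the same sign. The loop $\ell_e$ fixes $A\oplus\R\xi_1$ pointwise. Hence $\pm(T\rho-\rho)\xi_0$ is the sum, over the edges crossed, of $R_e$ transported to $y$ in $A$. Equivalently, it is the integral along $\rho$ of $R$ transported to $y$. Its coordinates are the three expressions in \eqref{three}, with $\rho$ in place of $\gamma$. The lemma follows by linearity.
\end{proof}

Call a function \emph{balanced} if its integral against every measure in $\mathfrak{M}$ vanishes. A balanced function vanishes on $Z$ and has mean zero on every circle. Since $\mathfrak{M}$ contains a measure of non-zero mass, a function which is orthogonal to all elements of $\mathfrak{M}$ of mass zero becomes balanced after adding a constant.

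\begin{lemma}\label{balanced}
Suppose that $T$ fixes a group-like element $\gamma$. Then there is a balanced function $u$ with $\dv du=\delta_x-\delta_y$ such that, for every $\eta\in\cur{H}$, the form $u\eta$ has a balanced primitive.
\end{lemma}

\begin{proof}
Apply Lemma \ref{relations} with $h=0$ and the two pairs $(\omega,\omega')$ and $(\omega',-\omega)$. We find that $\int_\gamma\omega=0$, and that $\int_\gamma\omega\,\omega'$ and $\int_\gamma\omega\,\omega'\,\eta$ are symmetric in $\omega,\omega'\in\cur{H}$. As $\gamma$ is group-like, the shuffle relations hold. They give $\int_\gamma\omega\,\omega'=0$ and
\begin{equation}
2\int_\gamma\omega\,\omega'\,\eta+\int_\gamma\omega'\,\eta\,\omega=0.
\end{equation}
Applying this three times cyclically shows that the triple integrals vanish too. Now $\int_\gamma dh\;\eta=\int_\gamma(h\eta)-h(x)\int_\gamma\eta$. So \eqref{three} reduces to
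\begin{equation}\label{two}
h(x)=h(y),\qquad\int_\gamma(h\eta)=0\qquad\text{whenever }\dv dh\in\mathfrak{M}\text{ and }\eta\in\cur{H}.
\end{equation}

The $1$-chain underlying $\gamma$ is a form $\chi$, constant on edges, with $\int_\gamma\alpha=\langle\chi,\alpha\rangle$ and $\dv\chi=\delta_x-\delta_y$. It is orthogonal to $\cur{H}$, so $\chi=du$. As $\dv du$ is real, we may take $u$ to be real. For $\mu=\dv dh\in\mathfrak{M}$ we have $\int u\,\mu=h(x)-h(y)=0$. So we may normalise $u$ to be balanced.

For $\eta\in\cur{H}$ the form $u\eta$ is then orthogonal to $\cur{H}$, say $u\eta=d\psi$. Using $\langle d(uh),\eta\rangle=0$ and \eqref{two}, we get
\begin{equation}
\int\psi\,\mu=-\langle u\eta,dh\rangle=\langle du,h\eta\rangle=\int_\gamma(h\eta)=0.
\end{equation}
So $\psi$ may also be normalised to be balanced.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twist}]
Suppose that the vertices $x,y$ are distinct, so that the function $u$ of Lemma \ref{balanced} is not constant. Put $\Gamma^+=\{u>0\}$ and $\Gamma^-=\{u<0\}$. By the maximum principle, every component of $\Gamma^+$ contains $y$ and every component of $\Gamma^-$ contains $x$. So both sets are connected or empty. Since $u$ is balanced, neither contains a circle or a point of $Z$, and hence neither contains a vertex of valence one.

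By symmetry we may assume $\Gamma^+\neq\emptyset$. Prolonging a segment of $\Gamma^+$ in both directions gives an arc $C^+$ with interior in $\Gamma^+$, whose endpoints $z_1,z_2$ are zeros of $u$. They are distinct, because $u$ has mean zero on every circle. At a boundary point of $\Gamma^+$ other than $x$, the outgoing slopes of $u$ sum to zero, so this is also a boundary point of $\Gamma^-$. Thus $\Gamma^-$ is non-empty and contains $x$. It follows that $\Gamma^+$ and $\Gamma^-$ have the same boundary. In particular, there is an arc $C^-$ from $z_1$ to $z_2$ with interior in $\Gamma^-$.

Orient the circle $C=C^+\cup C^-$ along $C^+$ from $z_1$ to $z_2$, and let $\psi$ be the balanced primitive of $u\eta_C$. It is strictly increasing from $z_1$ to $z_2$ along both $C^+$ and $C^-$, and it is locally constant off $C$.

No arc of $\Gamma$ meets $C$ in exactly its two endpoints. Indeed, $\psi$ would take a constant value $c$ on such an arc, so one endpoint would be interior to $C^+$ and the other to $C^-$. The arc would then form two circles with the two parts of $C$. On one we would have $\psi\leq c$ and on the other $\psi\geq c$, with strict inequality somewhere on each. Taking means gives both $c>0$ and $c<0$.

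Suppose that $\Gamma\neq C$, and let $D$ be a component of $\Gamma\setminus C$. By what we have just shown, it has a single boundary point $z\in C$. The closure $\overline{D}$ contains a circle or a vertex of $\Gamma$ of valence one. Hence $\psi(z)=0$, and $\overline{D}$ is contained in neither $\Gamma^+$ nor $\Gamma^-$. If $z\in\Gamma^+$, then $D$ contains a boundary point of $\Gamma^+$, and so meets $\Gamma^-$. This is impossible, since $\Gamma^-$ is connected, meets $C$ and avoids $z$. Similarly $z\notin\Gamma^-$, so $z\in\{z_1,z_2\}$. If instead $\Gamma=C$, take $z\in Z$. Then $u(z)=\psi(z)=0$, and again $z\in\{z_1,z_2\}$.

In both cases $\psi$ vanishes at its maximum or its minimum on $C$. Since it is not constant on $C$, it cannot have mean zero there. This is a contradiction.
\end{proof}

\subsection{Invariant vectors of $(\phi,\nabla)$-modules}

Put $F=\overline{k}((t))$, $R=W(\overline{k})[[t]]$ and $B=R[1/p]$. Let $\cur{E}^\dagger\subset\cur{E}_F$ be the field of overconvergent series, $\cur{R}$ the Robba ring, and $\cur{R}^+$ the ring of functions on the open unit disc. In this subsection $q$ may be any power of $p$. The second and third steps below are in the spirit of de Jong's reverse filtration \cite{dJ98}.

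\begin{proposition}\label{slopes}
Let $M$ be a finite free $B$-module with a logarithmic connection with nilpotent residue and a horizontal isomorphism $\phi:\sigma^*M\to M$. Assume that the slopes of $M\otimes\cur{E}_F$ are $\leq0$. Let $L\supset F$ be a field with $p$-basis $t$. Then every invariant vector of $M\otimes\cur{E}_L$ lies in $M$.
\end{proposition}

\begin{proof}
We may assume that $L$ is separably closed. Fix a basis of $M$, and let $H$ be the $\Q_q$-vector space of invariant vectors.

\emph{Step 1: $H\subset M\otimes\cur{E}_{F^s}$.} By the Dieudonn\'e--Manin classification, a $\phi$-fixed vector with coordinates in $W(\overline{L})[1/p]$ has coordinates in $W(\overline{F})[1/p]$. Since $L\cap\overline{F}=F^s$, induction on powers of $p$ gives $\cur{O}_L\cap W(\overline{F})=\cur{O}_{F^s}$.

\emph{Step 2: the coordinates of $m\in H$ lie in $W(\mathfrak{o})[1/p]$, where $\mathfrak{o}$ is the valuation ring of $\overline{F}$.} We may assume that they lie in $W(\overline{F})$. Let $\Phi_j$ be the matrix of $\phi^j$. The dual of $M\otimes\cur{E}_F$ has slopes $\geq0$, so there is a $c\geq 0$ such that $p^c\Phi_j^{-1}$ has entries in $R$ for all $j$. From $\Phi_j\sigma^j(m)=m$ we get
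\begin{equation}
p^cm=\sigma^{-j}(p^c\Phi_j^{-1})\,\sigma^{-j}(m).
\end{equation}
Fix $N$, and choose $s$ such that $[t]^sm$ has coordinates in $W_N(\mathfrak{o})$ modulo $p^N$. The equation shows that $[t]^{s/q^j}p^cm$ has the same property for all $j$. Letting $j\to\infty$, we see that the first $N$ Witt components of each coordinate of $p^cm$ lie in $\mathfrak{o}$.

\emph{Step 3: the $\cur{E}_{F^s}$-span of $H$ is defined over $\cur{E}^\dagger$.} The span is stable under $\mathrm{Gal}(F^s/F)$, so its reduced echelon basis has entries in $\cur{E}_F$. By Step 2, each entry is a power of $p$ times a quotient $h=a/a'$, with $a,a'\in W(\mathfrak{o})$ and $a'\notin pW(\mathfrak{o})$. Write $a'=[a_0]+pa''$, and choose an integer $C$ with $t^C/a_0\in\mathfrak{o}$. Expanding $1/a'$ as a geometric series shows that $[t]^{CN}h\in W_N(\mathfrak{o})$ modulo $p^N$. Now $(\cur{O}_F/p^N)\cap W_N(\mathfrak{o})=R/p^N$, again by induction on $N$. So $h\in t^{-CN}R+p^N\cur{O}_F$ for all $N$, which says that $h\in\cur{E}^\dagger$.

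\emph{Step 4: conclusion.} By Step 3, the span of $H$ descends to a unit-root $(\phi,\nabla)$-submodule of $M\otimes\cur{E}^\dagger$, of rank $\dim H$. By Tsuzuki's finite monodromy theorem \cite[Theorem 4.2.6]{Tsu98}, such a module has a basis of invariant vectors over the extension $\cur{E}'$ of $\cur{E}^\dagger$ attached to some finite separable extension of $F$. Thus $H\subset M\otimes\cur{E}'$.

By Dwork's trick \cite[\S17.2]{Ked10}, $M\otimes\cur{R}^+$ has a basis in which $t\,d/dt$ acts by a constant nilpotent matrix. The form $dt/t$ is not exact over $\cur{R}'=\cur{R}\otimes_{\cur{E}^\dagger}\cur{E}'$, as one sees by taking the trace. So every horizontal vector of $M\otimes\cur{R}'$ has constant coordinates in this basis. Hence $H\subset M\otimes(\cur{R}^+\cap\cur{E}')=M$.
\end{proof}

\subsection{Specialisation at places of bad reduction}

\begin{theorem}\label{component}
Let $x,y\in X(K^s)$, and suppose that $P_3(x,y)$ has an invariant point over an admissible field $L\supset K^s$. Then there is a finite separable extension $K'/K$, over which $x$ and $y$ are rational, such that the minimal regular model of $X_{K'}$ is semistable and $x,y$ meet the same component of each of its geometric fibres.
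\end{theorem}

\begin{proof}
Choose $K'$ over which $x$ and $y$ are rational. Let $(\cur{A},\one)$ be the universal object of level $3$ on a smooth model of $X_{K'}$, constructed with base point $x$. We replace Frobenius by the power corresponding to the constant field of $K'$.

We now enlarge $K'$, pulling $\cur{A}$ back. By the semistable reduction theorem, we may assume that the minimal regular model $\overline{\cur{X}}\to\overline{S}$ is semistable and that its fibres are divisors with strict normal crossings. By the $p$-adic local monodromy theorem (see \cite{Ked04a}), we may assume that the isocrystals on the base which give the graded pieces of $\cur{A}$ have unipotent monodromy at the boundary. Then $\cur{A}$ has unipotent monodromy along the boundary divisor of $\overline{\cur{X}}$. By \cite[Theorem 6.4.5]{Ked07}, an overconvergent isocrystal with this property extends to a convergent log isocrystal with nilpotent residues, and restriction is fully faithful on such extensions. So $\cur{A}$ extends to $\overline{\cur{X}}$, together with its Frobenius structure.

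Suppose that $x$ and $y$ meet different components of the geometric fibre above $w\in\overline{S}$. Let $t$ be a uniformiser at $w$. Choose an affine \'etale neighbourhood $S_0$ of $w$ on which $t$ is a coordinate vanishing at a single point, and add sections to $x,y$ so that the family becomes a stable $N$-pointed curve. After shrinking, $S_0$ maps to an \'etale chart of $\overline{\cur{M}}_{g,N}$ over $\Z_p$ with \'etale coordinates that include smoothing parameters $s_e$ for the nodes. Since $\overline{\cur{X}}$ is regular, each $s_e$ pulls back to a unit multiple of $t$. Choose a smooth formal lift $\Spf A$ of $S_0$, and lift the coordinates to $A$ so that each $s_e$ remains a unit multiple of $t$. This gives a semistable lift of the pointed curve. On its generic fibre, $\cur{A}$ is a vector bundle with logarithmic connection, which is algebraic by GAGA.

Pull $\cur{A}$ back along $y$, and extend scalars along $A\to R=W(\overline{k})[[t]]$. We obtain a $B$-module $M$ as in Proposition \ref{slopes}; its slopes are $\leq0$ by the discussion after Lemma \ref{universal}. By Lemma \ref{embed}(1), applied over $K'$, we may assume that $L$ contains $\overline{k}((t))$. Apply the given invariant path to $\one$. By Proposition \ref{action} we get an invariant vector $m\in M\otimes\cur{E}_L$, and by Proposition \ref{slopes} it lies in $M$.

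The pair $(\cur{A},\one)$ is the universal pointed unipotent connection on the lifted curve over $\mathrm{Frac}\,B$, since it becomes so over $\cur{E}_L$. The vector $m$ is group-like, because it is the image of a de Rham path. Choose an embedding $W(\overline{k})\to\C$. It gives a map $B\to\C[[t]]$, and hence a formal arc in our chart of $\overline{\cur{M}}_{g,N}$ over $\C$. The centre of the arc is a nodal curve with the same dual graph and the same genera of components as the fibre above $w$.

On the smooth part of the complex universal curve, consider the local system whose fibre at a point $z$ of a curve $\Sigma$ is $\C[\pi_1(\Sigma;x,z)]/I^4$. By \cite[II.5.9]{Del70} it is a regular algebraic connection. It is universal on each fibre, and the constant path at $x$ is horizontal. Its pull-back to the curve over $\C((t))$ is therefore $(\cur{A},\one)$, including the connection in the direction of $t$. Indeed, as in the proof of Proposition \ref{action}, the relative connection has only one integrable extension for which $\one$ is horizontal. So $m$ is a horizontal group-like section, along the punctured arc, of the connection with fibre $\Pi=\C[\pi_1(\Sigma;x,y)]/I^4$.

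The monodromy of $\Pi$ around $s_e=0$ is the Dehn twist in the corresponding vanishing cycle, which acts unipotently. Let $N_e$ be the commuting nilpotent residues of Deligne's canonical extension. The pull-back of this extension to the arc has nilpotent residue $\sum_eN_e$. Hence $m$ has no pole, and its value at $t=0$ is killed by $\sum_eN_e$. The fibre of the canonical extension at the centre can be identified with a nearby fibre, compatibly with morphisms and tensor products, in such a way that $\exp(-2\pi iN_e)$ is the monodromy. We obtain a group-like element of $\Pi$ fixed by the product of all the twists.

Since $\overline{\cur{X}}$ is minimal, no piece of $\Sigma$ is a disc. By Proposition \ref{twist}, $x$ and $y$ lie in the same piece, contrary to our assumption.
\end{proof}

\section{Rational points}\label{rational}

\subsection{Non-isotrivial curves}

\begin{theorem}\label{injective}
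Suppose that $X$ is not isotrivial, and let $x,y\in X(K^s)$. If $P_3(x,y)$ has an invariant point over an admissible field $L\supset K^s$, then $x=y$.
\end{theorem}

\begin{proof}
Regard $x$ and $y$ as sections of the semistable model given by Theorem \ref{component}, over $\overline{k}$. The divisor $x-y$ is orthogonal to every component of every fibre. By Corollary \ref{torsion}, a non-zero multiple of it is linearly equivalent to a vertical divisor. Therefore
\begin{equation}
0=(x-y)^2=x^2+y^2-2\,x\cdot y.
\end{equation}
By a theorem of Szpiro \cite{Szp81}, valid in every characteristic, each section of a relatively minimal, semistable, non-isotrivial fibration of genus $\geq2$ has negative self-intersection. Hence $x\cdot y<0$, which forces $x=y$.
\end{proof}

In particular, Lazda's period map $X(K)\to H^1_{F,\rig}(S,U_n)$ is injective for $n\geq3$ when $X$ is not isotrivial.

\begin{theorem}\label{main}
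Suppose that $X$ is not isotrivial. Then $X(L_0)_n=X(K)$ for every admissible field $L_0$ and every $n\geq3$.
\end{theorem}

\begin{proof}
Let $x\in X(L_0)_3$. By Theorem \ref{depthone} it is algebraic, and hence separable, over $K$. Let $x_1,x_2\in X(K^s)$ be two conjugates of $x$. By Lemmas \ref{embed}(3) and \ref{descent}, $P_3(x_1,x_2)$ has an invariant point over an admissible field. By Theorem \ref{injective}, $x_1=x_2$. So $x\in X(K)$.
\end{proof}

Taking $L_0=K_v$ in Theorems \ref{depthone} and \ref{main} gives the theorem of the introduction.

\subsection{Failure in depth two}

\begin{proposition}\label{sharp}
Let $q$ be odd, $g\geq2$ and $K=k(t)$, and let $d\in k$ be a non-square. Let $X$ be the curve
\begin{equation}
z^2=u^{2g+1}+d(1+tu)^2,
\end{equation}
with $b$ the point at infinity. Then $X$ is a non-isotrivial curve of genus $g$, and $X(K_v)_2\neq X(K)$ for every place $v$ of even degree.
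\end{proposition}

\begin{proof}
A repeated root $u$ of the right hand side would be non-zero and satisfy $(2g+1)(1+tu)=2tu$. This forces $tu\in k$, and then $u^{2g+1}\in k$, which is impossible as $t$ is transcendental. So $X$ has genus $g$. At the place $t=\infty$ there are two roots $u_1,u_2$ of absolute value $|t|^{-1}$, and a root $u_3$ of absolute value greater than $1$. The cross-ratio $(u_1-u_2)/(u_1-u_3)$ is then non-zero and of absolute value less than $1$, so it is not in $\overline{k}$. Hence $X$ is not isotrivial.

Put $K'=K(\sqrt{d})\subset K_v$, and let $x=(0,\sqrt{d})\in X(K')\setminus X(K)$. The function $z-\sqrt{d}(1+tu)$ has divisor $(2g+1)(x-b)$, so $j_1(x)=0$. Thus $j_2(x)$ is the image of a class $c\in H^1_F(K',U')$, where $U'$ is the kernel of $U_2\to U_1$. This class is unique, because $V$ has no non-zero invariant vectors over $K'$. Indeed, by full faithfulness such a vector would give a non-zero homomorphism $\Q_p/\Z_p\to J[p^\infty]$ over $K'$, whereas $J(K')$ is finitely generated.

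The hyperelliptic involution $\iota$ fixes $b$. It acts by $-1$ on $V$, and so trivially on $U'$, which is a quotient of $\bigwedge^2V$. The non-trivial automorphism $\tau$ of $K'/K$ sends $x$ to $\iota x$. By uniqueness, $\tau c=\iota_*c=c$. So $c$ is the restriction of half its trace to $K$, and $x\in X(K_v)_2$.
\end{proof}

\begin{remark}
Restriction of overconvergent $F$-isocrystals to the generic point is fully faithful \cite{dJ98,Ked04b}, so the same argument can be made over $S$. The point $x$ therefore also lies in the depth two locus defined by $H^1_{F,\rig}(S,U_2)$.
\end{remark}

\subsection{Isotrivial curves}

Suppose now that $X$ is isotrivial, so that $X_{K^s}\cong X_0\times_{\overline{k}}K^s$ for a curve $X_0/\overline{k}$. We call the points of $X_0(\overline{k})\subset X(K^s)$ \emph{constant}. All automorphisms of $X_{K^s}$ are defined over $\overline{k}$, so this set does not depend on the isomorphism and is stable under $\mathrm{Gal}(K^s/K)$.

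\begin{theorem}\label{isotrivial}
If $X$ is isotrivial, then for every place $v$ and every $n\geq1$, the locus $X(K_v)_n$ is the union of $X(K)$ and the set of constant points in $X(K_v)$.
\end{theorem}

\begin{proof}
Let $x\in X(K_v)_1\setminus X(K)$. By Lemma \ref{embed} there are $K$-embeddings $\iota_1,\iota_2$ of $K_v$ into a separably closed admissible field $L$ with $x_1=\iota_1x\neq x_2=\iota_2x$. Extend $\iota_1$ to $K_v^s\supset K^s$, and use it to identify $X_L$ with $X_0\times L$. Let $J_0$ be the Jacobian of $X_0$, and let $k_1=\bigcap_mL^{p^m}$, an algebraically closed field. Since $p^mJ_0(L)\subset J_0(L^{p^m})$, Lemma \ref{descent} and Proposition \ref{kummer} show that some $p^s(x_1-x_2)$ lies in $J_0(k_1)$. Hence so does $x_1-x_2$. The difference map $X_0\times X_0\to J_0$ has finite fibres away from $0$, so $x_1\in X_0(k_1)$. As $L/K_v^s$ is separable, $k_1\cap K_v^s=\bigcap_m(K_v^s)^{p^m}=\overline{k}$. So $x$ is constant.

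Conversely, let $x\in X(K_v)$ be constant. Choose a finite Galois extension $K'/K$, with constant field $k'$, such that $X_{K'}$ descends to $k'$ and all conjugates of $x$ come from $k'$-points. For two such conjugates $x',x''$, apply Proposition \ref{action} to a constant lift and the constant universal object. It shows that $P_n(x',x'')$ is the pull-back of the crystalline path torsor over $k'$. The linear Frobenius has no eigenvalue $1$ on the graded pieces of the fundamental group, since they have negative weights. By induction along the central series, the torsor has exactly one invariant point; this is the canonical path of \cite{Bes02}.

We thus have unique isomorphisms $\tau^*P_n(x)=P_n(\tau x)\cong P_n(x)$ for $\tau\in\mathrm{Gal}(K'/K)$. By uniqueness they satisfy the cocycle condition, and they are the identity when $\tau$ fixes $x$. So $P_n(x)$ descends to a torsor over $K$ whose restriction to $K(x)\subset K_v$ is $P_n(x)$. Hence $x\in X(K_v)_n$.
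\end{proof}

\begin{thebibliography}{BDCKW18}

\bibitem[AIK15]{AIK15}
F.~Andreatta, A.~Iovita and M.~Kim, \emph{A $p$-adic nonabelian criterion for good reduction of curves}, Duke Math. J. \textbf{164} (2015), 2597--2642.

\bibitem[Amb23]{Amb23}
E.~Ambrosi, \emph{Perfect points of abelian varieties}, Compos. Math. \textbf{159} (2023); arXiv:2103.16568.

\bibitem[BD19]{BD19}
L.~A. Betts and N.~Dogra, \emph{The local theory of unipotent Kummer maps and refined Selmer schemes}, arXiv:1909.05734.

\bibitem[BDCKW18]{BDCKW18}
J.~Balakrishnan, I.~Dan-Cohen, M.~Kim and S.~Wewers, \emph{A non-abelian conjecture of Tate--Shafarevich type for hyperbolic curves}, Math. Ann. \textbf{372} (2018), 369--428.

\bibitem[Ber96]{Ber96}
P.~Berthelot, \emph{Cohomologie rigide et cohomologie rigide \`a supports propres, premi\`ere partie}, preprint, Rennes, 1996.

\bibitem[Bes02]{Bes02}
A.~Besser, \emph{Coleman integration using the Tannakian formalism}, Math. Ann. \textbf{322} (2002), 19--48.

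\bibitem[Bia20]{Bia20}
F.~Bianchi, \emph{Quadratic Chabauty for (bi)elliptic curves and Kim's conjecture}, Algebra Number Theory \textbf{14} (2020), 2369--2416.

\bibitem[BM90]{BM90}
P.~Berthelot and W.~Messing, \emph{Th\'eorie de Dieudonn\'e cristalline III}, The Grothendieck Festschrift, Vol. I, Progr. Math. 86, Birkh\"auser, 1990, pp.~173--247.

\bibitem[BV96]{BV96}
A.~Buium and J.~F. Voloch, \emph{Lang's conjecture in characteristic $p$: an explicit bound}, Compos. Math. \textbf{103} (1996), 1--6.

\bibitem[CV23]{CV23}
B.~Creutz and J.~F. Voloch, \emph{The Brauer--Manin obstruction for nonisotrivial curves over global function fields}, with an appendix by D.~R\"ossler, arXiv:2308.13075.

\bibitem[Del70]{Del70}
P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[dJ98]{dJ98}
A.~J. de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. \textbf{134} (1998), 301--333.

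\bibitem[Ked04a]{Ked04a}
K.~Kedlaya, \emph{A $p$-adic local monodromy theorem}, Ann. of Math. \textbf{160} (2004), 93--184.

\bibitem[Ked04b]{Ked04b}
K.~Kedlaya, \emph{Full faithfulness for overconvergent $F$-isocrystals}, Geometric aspects of Dwork theory, de Gruyter, 2004, pp.~819--835.

\bibitem[Ked07]{Ked07}
K.~Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals I: unipotence and logarithmic extensions}, Compos. Math. \textbf{143} (2007), 1164--1212.

\bibitem[Ked10]{Ked10}
K.~Kedlaya, \emph{$p$-adic differential equations}, Cambridge Stud. Adv. Math. 125, Cambridge University Press, 2010.

\bibitem[Kim05]{Kim05}
M.~Kim, \emph{The motivic fundamental group of $\mathbb{P}^1\setminus\{0,1,\infty\}$ and the theorem of Siegel}, Invent. Math. \textbf{161} (2005), 629--656.

\bibitem[Kim09]{Kim09}
M.~Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ. RIMS \textbf{45} (2009), 89--133.

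\bibitem[KLL26]{KLL26}
M.~Kim, X.~Li and M.~L\"udtke, \emph{Nonabelian Chabauty for the thrice-punctured line over cyclotomic fields}, arXiv:2609.01128.

\bibitem[Laz15]{Laz15}
C.~Lazda, \emph{Relative fundamental groups and rational points}, Rend. Semin. Mat. Univ. Padova \textbf{134} (2015), 1--46.

\bibitem[Laz17]{Laz17}
C.~Lazda, \emph{Fundamental groups and good reduction criteria for curves over positive characteristic local fields}, J. Th\'eor. Nombres Bordeaux \textbf{29} (2017), 755--798.

\bibitem[Mil80]{Mil80}
J.~S. Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[Oda95]{Oda95}
T.~Oda, \emph{A note on ramification of the Galois representation on the fundamental group of an algebraic curve II}, J. Number Theory \textbf{53} (1995), 342--355.

\bibitem[R\"os13]{Ros13}
D.~R\"ossler, \emph{Infinitely $p$-divisible points on abelian varieties defined over function fields of characteristic $p>0$}, Notre Dame J. Form. Log. \textbf{54} (2013), 579--589; arXiv:1103.2625.

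\bibitem[Sam66]{Sam66}
P.~Samuel, \emph{Compl\'ements \`a un article de Hans Grauert sur la conjecture de Mordell}, Publ. Math. IH\'ES \textbf{29} (1966), 55--62.

\bibitem[Szp81]{Szp81}
L.~Szpiro, \emph{Propri\'et\'es num\'eriques du faisceau dualisant relatif}, Ast\'erisque \textbf{86} (1981), 44--78.

\bibitem[Tsu98]{Tsu98}
N.~Tsuzuki, \emph{Finite local monodromy of overconvergent unit-root $F$-isocrystals on a curve}, Amer. J. Math. \textbf{120} (1998), 1165--1190.

\bibitem[Vol91]{Vol91}
J.~F. Voloch, \emph{On the conjectures of Mordell and Lang in positive characteristics}, Invent. Math. \textbf{104} (1991), 643--646.

\bibitem[Zeh26]{Zeh26}
S.~Zehavi, \emph{The Chabauty--Kim dimension inequality via noncommutative Iwasawa theory}, arXiv:2611.18218.

\end{thebibliography}

\end{document}
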